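\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Def}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rcd}{\mathrm{RCD}^{\ast}}
\newcommand{\iso}{\mathrm{Iso}}

\title{Margulis Lemma on RCD(K,N) spaces without flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Margulis Lemma for $\rcd(K,N)$ spaces, including the uniform bound on the index and the bound on the length of the nilpotent basis. The flows used in earlier proofs are replaced by a monotonicity formula for the proportion of short loops that lie in a given union of conjugacy classes.
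\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the Margulis Lemma for $\rcd(K,N)$ spaces. An ordered generating set $\{\gamma_1,\dots,\gamma_\ell\}$ of a group is called a \textit{nilpotent basis of length} $\ell$ when $[\gamma_i,\gamma_j]\in\langle\gamma_1,\dots,\gamma_{i-1}\rangle$ for all $i,j$.

\begin{Thm}\label{thm:margulis}
Given $K\in\R$ and $N\geq1$, there are $\varepsilon>0$ and $C\in\mathbb N$ with the following property. For every pointed $\rcd(K,N)$ space $(X,d,\mm,p)$ of rectifiable dimension $n$, the image of $\pi_1(B_\varepsilon(p),p)$ in $\pi_1(X,p)$ has a subgroup of index at most $C$ with a nilpotent basis of length at most $n$.
\end{Thm}

Theorem \ref{thm:margulis} is due to Kapovitch--Wilking for Riemannian manifolds \cite{KW11}, and to Deng--Santos-Rodr\'iguez--Zamora--Zhao in general \cite{DSZZ25}. It was preceded by results under sectional curvature bounds \cite{FY92,KPT10}. Breuillard--Green--Tao obtained a version modulo a finite normal subgroup, assuming only a packing condition \cite{BGT12}. More recently, Cucinotta--Magnabosco--Semola gave a local version in which the index is not effectively controlled \cite[Appendix]{CMS26}. The only earlier proof of the full statement known to us is the one in \cite{DSZZ25}.

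The generators of the group live at very different scales, and the main difficulty is to control how the long ones conjugate the short ones. In \cite{KW11,DSZZ25}, these conjugations are realized by maps that are almost isometric at all scales. The maps are built by concatenating flows and are carried through an induction. In the nonsmooth setting this requires new regularity estimates for Regular Lagrangian flows.

We keep the reverse induction and the re-scaling idea of Kapovitch--Wilking, but we construct no maps and no flows. We only carry a lower bound for the frequency with which certain cosets occur among short loops. The frequencies of disjoint sets add up to at most $1$, so a frequent coset has few conjugates. The bound passes from small to large scales by an integration by parts. No result of \cite{KW11,DSZZ25,BGT12} is assumed.

\subsection{Main estimate on short loops}

Let $X$ be an $\rcd(K,N)$ space and $Y$ its universal cover, on which $\Gamma=\pi_1(X)$ acts. Write $d_g(y):=d(gy,y)$.

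\begin{Def}
For $S\subset\Gamma$ and $\sigma>0$, the \textit{frequency of $S$ in $\Gamma$ at scale $\sigma$} is the function $F^\Gamma_{S,\sigma}:Y\to[0,1]$ given by
\[
F^\Gamma_{S,\sigma}(y):=\frac{\nu_S(y,\sigma)}{\nu_\Gamma(y,\sigma)},\qquad\text{where}\quad \nu_S(y,\sigma):=\#\{g\in S: d_g(y)<\sigma\}.
\]
\end{Def}

For a map $b=(b_1,\dots,b_k)$ to $\R^k$, let $A_b$ be the matrix with entries $\langle\nabla b_j,\nabla b_l\rangle$. The constant $L=L(N)\geq1$ below is fixed in Theorem \ref{thm:delta}.

\begin{Def}\label{def:splitting}
Let $0\leq k\leq N$. A harmonic $L$-Lipschitz map $b:B_{10}(x)\to\R^k$ with $b(x)=0$ is an \textit{$\eta$-splitting centered at $x$} if for all $s\in(0,10]$,
\begin{equation}\label{eq:centered}
\fint_{B_s(x)}|\nabla^2b|^2\,d\mm\leq\eta^2,\qquad \fint_{B_s(x)}|A_b-I|\,d\mm\leq\eta s .
\end{equation}
Its \textit{width} is $r:=\sup\{d(x,y): y\in B_{10}(x),\ |b(y)|\leq d(x,y)/2\}$. Thus
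\begin{equation}\label{eq:width}
d(x,y)\leq\max\{r,2|b(y)|\}\quad\text{for all }y\in B_{10}(x).
\end{equation}
\end{Def}

\begin{Thm}\label{thm:estimate}
Let $X$ be an $\rcd(-1,N)$ space with an $\eta$-splitting of width $r$ centered at $x$, and let $\tilde x\in Y$ be a lift of $x$. If $S\subset\Gamma$ is invariant under conjugation, $\sigma>0$, and $\max\{r,\sigma\}\leq s\leq 1/(8L)$, then
\[
\fint_{B_s(\tilde x)}F^\Gamma_{S,\sigma}\,d\mm\leq C(N)\left(\fint_{B_1(\tilde x)}F^\Gamma_{S,4\sigma}\,d\mm+\eta\right).
\]
\end{Thm}

What matters here is that the constant does not depend on $s$ or $\sigma$.

\subsection{Induction Theorem}

Given an ordered set $\{\gamma_1,\dots,\gamma_\ell\}$ in a group, put $P_j:=\langle\gamma_1,\dots,\gamma_j\rangle$ and $P_0:=\{1\}$. We call the cosets $Q_j:=\gamma_jP_{j-1}$ its \textit{layers}. We will deduce Theorem \ref{thm:margulis} from the following statement.

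\begin{Thm}\label{thm:induction}
Given $N>1$ and integers $n,k\geq0$, there are $\delta>0$ and $M\in\mathbb N$ with the following property. Let $(X,p)$ be a pointed $\rcd(-\delta,N)$ space of rectifiable dimension $n$, with universal cover $(Y,\tilde p)$. Assume that $d_{GH}((X,p),(\R^k,0))\leq\delta$, and that $\Gamma=\pi_1(X)$ is generated by elements with $d_g(\tilde p)\leq\delta$. Then:
\begin{itemize}
\item Some subgroup of $\Gamma$ of index at most $M$ has a nilpotent basis of length at most $n-k$.
\item For each layer $Q_j$ of this basis there is $\sigma_j\in(0,1]$ with
\[
\fint_{B_2(\tilde p)}F^\Gamma_{Q_j,\sigma_j}\,d\mm\geq\frac1M .
\]
\end{itemize}
\end{Thm}

\subsection{Structure of the paper}

Section \ref{sec:preamble} collects the standard results we use. Section \ref{sec:components} constructs the subgroups to which the induction hypothesis will be applied. Theorem \ref{thm:estimate} is proved in Section \ref{sec:estimate}. In Section \ref{sec:rescaling} we find the scale at which new Euclidean directions appear, and in Section \ref{sec:proof} we prove Theorems \ref{thm:induction} and \ref{thm:margulis}.

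\section{Preamble}\label{sec:preamble}

\subsection{Notation}

We fix $N>1$. From now on, $C$ denotes a positive constant that depends only on $N$ and may change from line to line. A single point counts as an $\rcd(0,N)$ space of dimension $0$. The conditions $\rcd(K,N)$ and $\mathrm{RCD}(K,N)$ are equivalent \cite{CM21,L24}, so we quote results stated for either one.

Displacement functions are $2$-Lipschitz and satisfy $d_{gh}\leq d_g+d_h$, $d_{g^{-1}}=d_g$, and $d_{ghg^{-1}}(gy)=d_h(y)$. In particular, if $g$ normalizes a group of deck transformations $H$ and $S\subset H$, then
\begin{equation}\label{eq:equivariance}
F^H_{gSg^{-1},\sigma}(gy)=F^H_{S,\sigma}(y).
\end{equation}

\subsection{$\rcd(K,N)$ spaces; doubling, geodesics, and covers}

In this subsection all spaces are $\rcd(-1,N)$ and all radii $s$ are at most $100$.

The Bishop--Gromov inequality gives $\mm(B_{2s}(x))\leq C\mm(B_s(x))$ \cite{BS10}. This implies the usual packing bounds and the weak $(1,1)$ inequality for the maximal function. We also have the Poincar\'e inequality \cite{R12}
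\[
\fint_{B_s(x)}\Big|u-\fint_{B_s(x)}u\Big|\,d\mm\leq Cs\fint_{B_{2s}(x)}|\nabla u|\,d\mm .
\]
A Lipschitz harmonic function on a ball agrees, on any smaller concentric ball, with a function in $H^{2,2}(X)$. Hence its Hessian is defined, and an $L$-Lipschitz harmonic map $b$ satisfies $|\nabla A_b|\leq C|\nabla^2b|$ (see \cite{G18} and \cite[Lemma 3.1]{MN19}).

For each $y$ and almost every $z$, there is a unique geodesic $\xi_{y,z}:[0,1]\to X$ from $y$ to $z$. By the measure contraction property, the maps $z\mapsto\xi_{y,z}(t)$ push the restriction of $\mm$ to a ball to measures whose densities are bounded uniformly in $t\in[\epsilon,1]$, for each $\epsilon>0$ \cite{GRS16}. We will use the segment inequality of Cheeger--Colding, in the form of \cite[Theorem 3.22]{D25}, and the differentiation formulas of \cite[Theorems 1.1 and 1.2]{GT21}.

\begin{Thm}\label{thm:segment}
For every Borel function $f\geq0$ and every ball $B=B_s(w)$,
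\[
\int_{B\times B}d(y,z)\int_0^1f(\xi_{y,z}(t))\,dt\,d\mm(y)\,d\mm(z)\leq Cs\,\mm(B)\int_{B_{2s}(w)}f\,d\mm .
\]
\end{Thm}

\begin{Thm}\label{thm:gt}
(Gigli--Tamanini) Let $\Pi$ be an optimal geodesic test plan with bounded support, $e_t$ the evaluation at time $t$, and $f\in H^{2,2}(X)$. Then $t\mapsto f\circ e_t$ is a $C^2$ curve in $L^2(\Pi)$. Its first and second derivatives are
\[
\langle\nabla f,\nabla\varphi_t\rangle\circ e_t\qquad\text{and}\qquad\nabla^2f(\nabla\varphi_t,\nabla\varphi_t)\circ e_t .
\]
Here $\varphi_t$ is any function such that $(t-t')\varphi_t$ is a Kantorovich potential from $(e_t)_*\Pi$ to $(e_{t'})_*\Pi$ for some $t'\neq t$.
\end{Thm}

A connected cover of an $\rcd(K,N)$ space, with the lifted metric and measure, is an $\rcd(K,N)$ space of the same rectifiable dimension \cite{MW19}. The universal cover $Y$ is simply connected \cite{W24}, so $\pi_1(Y/H)=H$ for each group $H$ of deck transformations. We identify functions on the base with their lifts. The next lemma is a variant of \cite[Lemma 1.6]{KW11}.

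\begin{Lem}\label{lem:cover}
Let $X'\to X$ be a regular covering with deck group $\Gamma$, and let $x'\in X'$ be a lift of $x$.
\begin{enumerate}
\item For each subgroup $H\leq\Gamma$, one has $\nu_H(x',2s)\leq C\nu_H(x',s)$.
\item For each Borel function $f\geq0$ on $X$,
\[
\frac1C\fint_{B_s(x')}f\,d\mm\leq\fint_{B_s(x)}f\,d\mm\leq C\fint_{B_{2s}(x')}f\,d\mm .
\]
\end{enumerate}
\end{Lem}

\begin{proof}
The set $Hx'\cap B_{2s}(x')$ is covered by $C$ balls of radius $s$ centered on the orbit $Hx'$. Each of them contains $\nu_H(x',s)$ points of the orbit, which proves (1).

Put $\nu:=\nu_\Gamma(x',s)$. A point of $B_s(x)$ has at most $\nu_\Gamma(x',2s)\leq C\nu$ lifts in $B_s(x')$, and at least $\nu$ lifts in $B_{2s}(x')$. Hence
\[
\frac1C\int_{B_s(x')}f\,d\mm\leq\nu\int_{B_s(x)}f\,d\mm\leq\int_{B_{2s}(x')}f\,d\mm .
\]
Taking $f=1$ shows that $\nu\,\mm(B_s(x))$ is comparable to $\mm(B_s(x'))$, and (2) follows.
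\end{proof}

\subsection{Gromov--Hausdorff topology}

We fix a metric $d_{GH}$ inducing pointed Gromov--Hausdorff convergence. A point $z\in X$ is \textit{$k$-regular} if $(\lambda X,z)\to(\R^k,0)$ as $\lambda\to\infty$.

\begin{Thm}\label{thm:structure}
The following hold.
\begin{enumerate}
\item A sequence of pointed $\rcd(K_i,N)$ spaces with $K_i\to K$ has, after normalizing the measures, a subsequence converging to an $\rcd(K,N)$ space \cite{GMS15}.
\item In an $\rcd(K,N)$ space, almost every point is $n$-regular for a single integer $n\leq N$, the \textit{rectifiable dimension} \cite{MN19,BS20}. It is positive unless the space is a point, and it is lower semicontinuous under the convergence in (1) \cite{K19}.
\item The isometry group of an $\rcd(K,N)$ space is a Lie group \cite{GS19,S18}.
\item An $\rcd(0,N)$ space containing a line is the product of $\R$ and an $\rcd(0,N)$ space of smaller rectifiable dimension \cite{G14}.
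\end{enumerate}
\end{Thm}

We recall a consequence of (4) that goes back to Cheeger--Gromoll \cite{CG71}.

\begin{Cor}\label{cor:cg}
Let $W$ be an $\rcd(0,N)$ space with $W/\iso(W)$ compact. Then $W=\R^m\times Z$ for a compact $\rcd(0,N)$ space $Z$, and $\iso(W)=\iso(\R^m)\times\iso(Z)$.
\end{Cor}

\begin{proof}
Split off lines until the remaining factor $Z$ has none. Isometries send lines to lines, so they respect the splitting, and $Z/\iso(Z)$ is compact. If $Z$ were unbounded, moving the midpoints of longer and longer segments into a compact set would produce a line in $Z$.
\end{proof}

Suppose proper spaces $(Y_i,y_i)$ converge to $(Y_\infty,y_\infty)$. For isometries, we write $g_i\to g$ if $g_iz_i\to gz$ whenever $z_i\to z$. Closed groups $\Gamma_i\leq\iso(Y_i)$ \textit{converge equivariantly} to a closed group $\Gamma_\infty\leq\iso(Y_\infty)$ if two conditions hold:
\begin{itemize}
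\item Each element of $\Gamma_\infty$ is the limit of a sequence $g_i\in\Gamma_i$.
\item Along any subsequence, elements $g_i\in\Gamma_i$ with $d_{g_i}(y_i)$ bounded subconverge to an element of $\Gamma_\infty$.
\end{itemize}

\begin{Thm}\label{thm:fy}
(Fukaya--Yamaguchi \cite[Section 3]{FY92}) Every sequence of closed groups $\Gamma_i\leq\iso(Y_i)$ has an equivariantly convergent subsequence. Along it, $Y_i/\Gamma_i$ converges to $Y_\infty/\Gamma_\infty$, compatibly with the projections.
\end{Thm}

\subsection{$\delta$-splittings}

Let $(X_i,p_i)$ be $\rcd(-\epsilon_i,N)$ spaces, with $\epsilon_i\to0$, that converge to $(X,p)$. Consider uniformly Lipschitz harmonic maps $b^i:B_{R_i}(p_i)\to\R^k$ with $R_i\to\infty$ and $b^i(p_i)=0$. We call the sequence \textit{asymptotically splitting} if
\[
\fint_{B_R(p_i)}\left(|A_{b^i}-I|+|\nabla^2b^i|^2\right)d\mm\to0\quad\text{for each }R>0 .
\]
The following is the sequential form of \cite[Propositions 3.7 and 3.9]{BPS23}. The limit map in (2) is identified in the proof given there, by means of \cite[Lemma 1.21]{ABS19}.

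\begin{Thm}\label{thm:delta}
(Bru\`e--Pasqualetto--Semola) There is $L=L(N)\geq1$ for which the following hold.
\begin{enumerate}
\item If $X=\R^k$, there is an asymptotically splitting sequence of $(L/2)$-Lipschitz maps to $\R^k$.
\item If $b^i$ is asymptotically splitting, then $X=\R^k\times W$ for an $\rcd(0,N)$ space $W$, in such a way that a subsequence of $b^i$ converges locally uniformly to the projection onto $\R^k$.
\end{enumerate}
\end{Thm}

\subsection{Group theory}

We need three elementary and well known facts.

\begin{Lem}\label{lem:basis}
An ordered generating set of a group $P$ is a nilpotent basis if and only if each of its layers is invariant under conjugation by $P$. In that case, every subgroup of $P$ has a nilpotent basis of at most the same length.
\end{Lem}

\begin{proof}
Note that $P_{j-1}$ is generated by $Q_1\cup\dots\cup Q_{j-1}$. By induction on $j$, either condition makes $P_{j-1}$ normal in $P$, and then both say that $\gamma_j$ is central in $P/P_{j-1}$. Intersecting the series $(P_j)$ with a subgroup gives a central series of that subgroup with cyclic factors.
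\end{proof}

\begin{Lem}\label{lem:index}
Let $T$ be a symmetric generating set of $\Gamma$ containing $1$, and let $B\leq\Gamma$. If $T^q$ meets at most $q$ left cosets of $B$, then it meets all of them. In particular, $[\Gamma:B]\leq q$.
\end{Lem}

\begin{proof}
The sets $T^jB/B$ grow strictly with $j$ until they equal $\Gamma/B$, and $T^0B/B$ has one element.
\end{proof}

\begin{Lem}\label{lem:powers}
A subgroup of index at most $q$ contains all $q!$-th powers. If a group $B$ has a normal subgroup $E$ of order at most $q$ with $B/E$ abelian, then all $q!$-th powers are central in $B$.
\end{Lem}

\begin{proof}
The first claim follows from the action on cosets. For the second, the conjugates of $h\in B$ lie in $hE$, so the centralizer of $h$ has index at most $q$.
\end{proof}

\section{Groups of connected components}\label{sec:components}

The construction in this section is due to Fukaya--Yamaguchi (cf. \cite[Theorem 3.10]{FY92} and \cite[Section 3]{DSZZ25}). We prove the version we need.

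\begin{Pro}\label{pro:components}
Let $(Y_i,y_i)$ be $\rcd(-1,N)$ spaces converging to $(Y_\infty,y_\infty)$, and write $|g|:=d_g(y_i)$. Let $\Gamma_i\leq\iso(Y_i)$ be discrete groups, generated by $T_i:=\{g\in\Gamma_i:|g|\leq1\}$, that converge equivariantly to $\Gamma_\infty$. After passing to a subsequence, there are normal subgroups $H_i\triangleleft\Gamma_i$ converging to an open normal subgroup $H_\infty\triangleleft\Gamma_\infty$, with the following properties.
\begin{enumerate}
\item Given $\epsilon,R>0$, for large $i$ the group $H_i$ is generated by elements $h$ with $d_h\leq\epsilon$ on $B_R(y_i)$.
\item If $g_i\in\Gamma_i$ converge to an element of $H_\infty$, then $g_i\in H_i$ for large $i$.
\item Given $R>0$, the number of cosets of $H_i$ that meet $\{g\in\Gamma_i:|g|\leq R\}$ is bounded as $i\to\infty$.
\item Suppose $a_{j,i}\in\Gamma_i$ converge to $a_j$ for $1\leq j\leq m$, and $B_\infty:=\langle H_\infty,a_1,\dots,a_m\rangle$ has finite index $q$ in $\Gamma_\infty$. Then $B_i:=\langle H_i,a_{1,i},\dots,a_{m,i}\rangle$ has index at most $q$ in $\Gamma_i$ for large $i$.
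\end{enumerate}
\end{Pro}

\begin{proof}
We use Busemann's norm $\|g\|:=\sup_ze^{-d(y_i,z)}d_g(z)$, defined in the same way on $\Gamma_\infty$. It satisfies
\[
|g|\leq\|g\|,\qquad \|ghg^{-1}\|\leq e^{|g|}\|h\|,
\]
and $\|g_i\|\to\|g\|$ whenever $g_i\to g$. The sets $\{\|g\|<\epsilon\}$ form a basis of neighborhoods of the identity in $\Gamma_\infty$. Since $\Gamma_\infty$ is a Lie group, some set $\{\|g\|\leq\epsilon_0\}$ lies in its identity component. Define
\[
H_i(\epsilon):=\langle h\in\Gamma_i:\|h\|\leq\epsilon\rangle,\qquad H_i:=H_i(\epsilon_0).
\]

We claim that for each $\epsilon\in(0,\epsilon_0)$, one has $H_i(\epsilon)=H_i$ for large $i$. Otherwise, along a subsequence, there are $h_i\notin H_i(\epsilon)$ with $\|h_i\|\leq\epsilon_0$ that converge to some $h$ in the identity component. By connectedness, $h=g_1\cdots g_l$ with all $\|g_j\|<\epsilon$. Choose $g_{j,i}\to g_j$. For large $i$, the elements $g_{j,i}$ and $(g_{1,i}\cdots g_{l,i})^{-1}h_i$ have norm less than $\epsilon$, which is a contradiction.

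The claim gives (1). It also gives normality, because conjugation by an element of $T_i$ sends $H_i(\epsilon_0/3)$ into $H_i$. Pass to a subsequence along which $H_i$ converges to a group $H_\infty$. This group is normal, and it is open because it contains $\{\|g\|<\epsilon_0\}$.

For (2), choose $h_i\in H_i$ with the same limit as $g_i$. Then $\|h_i^{-1}g_i\|\to0$.

For (3), the compact set $\{g\in\Gamma_\infty:|g|\leq R\}$ meets a finite number $q$ of cosets of $H_\infty$. Given $q+1$ sequences $g_i\in\Gamma_i$ with $|g_i|\leq R$, after passing to a subsequence two of them have limits in the same coset of $H_\infty$. By (2), these two eventually lie in the same coset of $H_i$.

For (4), note that by (2) a sequence converging to an element of $B_\infty$ eventually lies in $B_i$. The preceding argument then shows that $T_i^q$ meets at most $q$ left cosets of $B_i$ for large $i$. Now apply Lemma \ref{lem:index}.
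\end{proof}

\section{Proof of main estimate on short loops}\label{sec:estimate}

We first smooth the frequency, and show that the derivative of the smoothed function along a harmonic function is controlled by the Hessian of the latter. This is a commutator estimate in the spirit of DiPerna--Lions \cite{DL89}; a related estimate for the Green function is used in \cite{BS20}. It rests on the following known form of the first variation formula (cf. \cite[Section 3]{D25}).

\begin{Lem}\label{lem:variation}
Let $\beta$ be a Lipschitz harmonic function on a ball $B_{7\sigma}(w)$ of an $\rcd(-1,N)$ space, with $\sigma\leq1$. Set
\[
E(y,z):=\langle\nabla\beta,\nabla d(\cdot,z)\rangle(y)+\langle\nabla\beta,\nabla d(y,\cdot)\rangle(z).
\]
Then
\[
\int_{B_{3\sigma}(w)\times B_{3\sigma}(w)}|E|\,d(\mm\times\mm)\leq C\sigma\,\mm(B_\sigma(w))\int_{B_{6\sigma}(w)}|\nabla^2\beta|\,d\mm .
\]
\end{Lem}

\begin{proof}
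Fix $y\in B_{3\sigma}(w)$ and $\epsilon\in(0,1)$. Let $z$ be uniformly distributed in $B_{3\sigma}(w)$. The geodesics $\xi_{y,z}|_{[\epsilon,1]}$ form an optimal test plan with potentials $\varphi_t=d(y,\cdot)^2/2t$, and $|\nabla\varphi_t|(\xi_{y,z}(t))=d(y,z)$. Apply Theorem \ref{thm:gt} and Taylor's formula at $t=1$, and let $\epsilon\to0$. For almost every $z$ this gives
\[
\big|\beta(y)-\beta(z)+d(y,z)\langle\nabla\beta,\nabla d(y,\cdot)\rangle(z)\big|\leq d(y,z)^2\int_0^1t\,|\nabla^2\beta|(\xi_{y,z}(t))\,dt .
\]
Adding the same inequality with $y$ and $z$ exchanged, we obtain
\[
|E(y,z)|\leq d(y,z)\int_0^1|\nabla^2\beta|(\xi_{y,z}(t))\,dt
\]
for almost every pair. Theorem \ref{thm:segment} finishes the proof.
\end{proof}

\begin{Lem}\label{lem:smoothing}
In the setting of Theorem \ref{thm:estimate}, let $b$ be the $\eta$-splitting. There is a locally Lipschitz function $\psi:X\to[0,1]$ such that
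\begin{equation}\label{eq:sandwich}
C^{-1}F^\Gamma_{S,\sigma}\leq\psi\leq CF^\Gamma_{S,4\sigma},
\end{equation}
and such that for each component $\beta$ of $b$ and each $t\in[\sigma,1/2]$,
\begin{equation}\label{eq:slow}
\fint_{B_t(x)}|\langle\nabla\beta,\nabla\psi\rangle|\,d\mm\leq C\eta .
\end{equation}
\end{Lem}

\begin{proof}
For $y,z\in Y$ and $g\in\Gamma$, define
\[
\kappa(y,z):=\max\Big\{0,2-\frac{d(y,z)}\sigma\Big\},\qquad u_g(y):=\int_Y\kappa(y,z)\kappa(gy,z)\,d\mm(z).
\]
Put $u_S:=\sum_{g\in S}u_g$ and $\psi:=u_S/u_\Gamma$. The sums are locally finite, so $\psi$ is locally Lipschitz. Since $S$ is invariant under conjugation, $\psi$ is $\Gamma$-invariant and descends to $X$.

We have $u_g(y)\leq4\mm(B_{2\sigma}(y))$, and $u_g(y)=0$ if $d_g(y)\geq4\sigma$. If $d_g(y)<\sigma$, then $u_g(y)\geq\frac12\mm(B_{\sigma/2}(y))$. Therefore
\begin{equation}\label{eq:u}
C^{-1}\nu_S(y,\sigma)\leq\frac{u_S(y)}{\mm(B_\sigma(y))}\leq C\nu_S(y,4\sigma),
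\end{equation}
and likewise with $\Gamma$ in place of $S$. Together with Lemma \ref{lem:cover}(1), this proves \eqref{eq:sandwich}.

The lift of $\beta$ is $\Gamma$-invariant and harmonic on the preimage of $B_{10}(x)$. Set
\[
\kappa'(y,z):=\langle\nabla\beta,\nabla\kappa(\cdot,z)\rangle(y),\qquad D(y,z):=\kappa'(y,z)+\kappa'(z,y).
\]
The map $z\mapsto\kappa(\cdot,z)$ is weakly continuous into $H^{1,2}(Y)$, hence locally Bochner integrable. This allows us to choose $\kappa'$ jointly measurable and to differentiate under the integral sign. Almost everywhere, $D(gy,gz)=D(y,z)$. Moreover, $D=-E/\sigma$ where $d(y,z)<2\sigma$, and $D=0$ elsewhere.

Since $\beta$ is $g$-invariant, for almost every $y\in B_2(\tilde x)$ we have
\[
\langle\nabla\beta,\nabla u_g\rangle(y)=\int_Y\big[\kappa'(y,z)\kappa(gy,z)+\kappa(y,z)\kappa'(gy,z)\big]\,d\mm(z).
\]
Testing the harmonicity of $\beta$ against $\kappa(y,\cdot)\kappa(gy,\cdot)$ gives
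\[
0=\int_Y\big[\kappa'(z,y)\kappa(gy,z)+\kappa(y,z)\kappa'(z,gy)\big]\,d\mm(z).
\]
Add these two identities, and replace $z$ by $gz$ in the term containing $D(gy,z)$. The result is
\[
\langle\nabla\beta,\nabla u_g\rangle(y)=\int_YD(y,z)\big[\kappa(gy,z)+\kappa(g^{-1}y,z)\big]\,d\mm(z).
\]
When $d(y,z)<2\sigma$, one has $\sum_{g\in\Gamma}\kappa(gy,z)\leq2\nu_\Gamma(y,4\sigma)$. By \eqref{eq:u} and Lemma \ref{lem:cover}(1), it follows that
\[
|\langle\nabla\beta,\nabla\psi\rangle|(y)\leq\frac2{u_\Gamma(y)}\sum_{g\in\Gamma}|\langle\nabla\beta,\nabla u_g\rangle|(y)\leq\frac C{\sigma\,\mm(B_\sigma(y))}\int_{B_{2\sigma}(y)}|E(y,z)|\,d\mm(z).
\]
So by Lemma \ref{lem:variation}, for each $w\in B_1(\tilde x)$,
\[
\int_{B_\sigma(w)}|\langle\nabla\beta,\nabla\psi\rangle|\,d\mm\leq C\int_{B_{6\sigma}(w)}|\nabla^2\beta|\,d\mm .
\]
Sum this over a maximal $\sigma$-separated subset of $B_{2t}(\tilde x)$. The balls $B_{6\sigma}(w)$ have overlap at most $C$ and lie in $B_{8t}(\tilde x)$. Using Lemma \ref{lem:cover}(2) and \eqref{eq:centered}, we conclude that
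\[
\fint_{B_t(x)}|\langle\nabla\beta,\nabla\psi\rangle|\leq C\fint_{B_{2t}(\tilde x)}|\langle\nabla\beta,\nabla\psi\rangle|\leq C\fint_{B_{8t}(\tilde x)}|\nabla^2\beta|\leq C\eta .\qedhere
\]
\end{proof}

The remaining computation is modeled on the monotonicity formula for varifolds \cite{A72}.

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Let $\psi$ be given by Lemma \ref{lem:smoothing}. Fix a smooth function $\phi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/4]$ and vanishes on $[1/2,\infty)$. For $t\in[s,1/4]$, define on $B_{10}(x)$
\[
\phi_t:=\phi(|b|^2/t^2),\qquad V_t:=\phi_t\sum_{j=1}^kb_j\nabla b_j,\qquad \Theta_\psi(t):=\int\psi\phi_t\,d\mm ,
\]
and let $\Theta_1(t):=\int\phi_t\,d\mm$. By \eqref{eq:width}, $\phi_t$ has compact support in $B_{2t}(x)$. It equals $1$ on $B_{t/(2L)}(x)$. Hence $\Theta_1(t)$ is comparable to $\mm(B_{2t}(x))$.

Since $b$ is harmonic,
\[
\operatorname{div}V_t=\phi_t\operatorname{tr}A_b+\frac2{t^2}\phi'(|b|^2/t^2)\,\langle A_bb,b\rangle .
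\]
If $A_b$ is replaced by $I$, the right hand side becomes $k\phi_t-t\,\partial_t\phi_t$, and the error is at most $C|A_b-I|$. Multiply by $\psi$ and integrate by parts. As $|b|\leq t$ on the support of $\phi_t$, \eqref{eq:centered} and \eqref{eq:slow} give
\[
|t\Theta_\psi'(t)-k\Theta_\psi(t)|\leq\int_{B_{2t}(x)}\Big(C|A_b-I|+t\sum_{j=1}^k|\langle\nabla b_j,\nabla\psi\rangle|\Big)d\mm\leq C\eta t\,\Theta_1(t).
\]
The same bound holds with $1$ in place of $\psi$. The ratio $f:=\Theta_\psi/\Theta_1$ takes values in $[0,1]$ and satisfies
\[
tf'=\frac{(t\Theta_\psi'-k\Theta_\psi)-f\cdot(t\Theta_1'-k\Theta_1)}{\Theta_1},
\]
so $|f'|\leq C\eta$ on $[s,1/4]$. Therefore
\[
\fint_{B_s(x)}\psi\,d\mm\leq Cf(2Ls)\leq Cf(1/4)+C\eta\leq C\fint_{B_{1/2}(x)}\psi\,d\mm+C\eta .
\]
The theorem now follows from Lemma \ref{lem:cover}(2) and \eqref{eq:sandwich}.
\end{proof}

\section{Re-scaling Theorem}\label{sec:rescaling}

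As in \cite[Section 5]{KW11}, we move the base point to a place where the maximal function of the Hessian is small, and zoom in until the space stops looking Euclidean. We need to do this at only one point.

\begin{Lem}\label{lem:center}
Let $(X_i,p_i)$ be $\rcd(-1/i,N)$ spaces converging to $(\R^k,0)$. After passing to a subsequence, there are $x_i\in X_i$ and $\eta_i$-splittings to $\R^k$ of width $r_i$ centered at $x_i$, such that $\eta_i$, $r_i$ and $d(x_i,p_i)$ tend to $0$.
\end{Lem}

\begin{proof}
Take $b^i$ from Theorem \ref{thm:delta}(1). By part (2) of that theorem, we may assume that $b^i$ converges locally uniformly to an isometry of $\R^k$. By the weak $(1,1)$ inequality, there are $\eta_i\to0$ such that the points $x\in B_1(p_i)$ satisfying
\[
\fint_{B_s(x)}|\nabla^2b^i|^2\,d\mm\leq\eta_i^2\quad\text{for all }s\leq20
\]
fill a proportion of $B_1(p_i)$ that tends to $1$. By Bishop--Gromov, we can choose such points $x_i$ with $d(x_i,p_i)\to0$.

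Let $A_s$ be the average of $A_{b^i}$ on $B_s(x_i)$. For $s\leq10$, the Poincar\'e inequality gives $\fint_{B_s(x_i)}|A_{b^i}-A_s|\leq C\eta_is$. Hence $|A_s-A_{s'}|\leq C\eta_is$ for $s'\in[s/2,s]$. Summing over dyadic scales, we see that $A_s$ has a limit $A_0$ as $s\to0$, and that
\[
\fint_{B_s(x_i)}|A_{b^i}-A_0|\,d\mm\leq C\eta_is\quad\text{for all }s\leq10 .
\]
Taking $s=1$ shows that $A_0\to I$ as $i\to\infty$. Thus, for large $i$, the map $A_0^{-1/2}(b^i-b^i(x_i))$ is a $C\eta_i$-splitting centered at $x_i$. These maps still converge to an isometry of $\R^k$, so their widths tend to $0$.
\end{proof}

\begin{Thm}\label{thm:rescaling}
Let $(X_i,p_i)$ be $\rcd(-1/i,N)$ spaces converging to $(\R^k,0)$, with universal covers $(Y_i,\tilde p_i)$. Assume that $\Gamma_i=\pi_1(X_i)$ is non-trivial and is generated by elements with $d_g(\tilde p_i)\leq1/i$.

After passing to a subsequence, there are $\eta_i\to0$, $\rho_i\to0$, points $\tilde x_i\in Y_i$ with $d(\tilde x_i,\tilde p_i)\to0$, and $\eta_i$-splittings of width at most $\rho_i$ centered at the images $x_i$ of $\tilde x_i$. Moreover, the following hold in the metrics $d/\rho_i$, with $|g|:=d_g(\tilde x_i)$.
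\begin{enumerate}
\item[(a)] The set $T_i:=\{g\in\Gamma_i:|g|\leq1\}$ generates $\Gamma_i$, and there are $H_i\triangleleft\Gamma_i$ as in Proposition \ref{pro:components}, with $y_i=\tilde x_i$.
\item[(b)] The spaces $Y_i/H_i$, based at the images of $\tilde x_i$, converge to $\R^{k+m}\times Z$ for some $m\geq0$ and some compact $\rcd(0,N)$ space $Z$. If $m=0$, then $Z$ is not a point.
\item[(c)] There are $a_{1,i},\dots,a_{m,i}\in\Gamma_i$ that commute modulo $H_i$, such that the numbers $|a_{j,i}|$ and the index of $\langle H_i,a_{1,i},\dots,a_{m,i}\rangle$ in $\Gamma_i$ are bounded independently of $i$.
\end{enumerate}
\end{Thm}

\begin{proof}
Take $x_i$ and $\eta_i$-splittings $b^i$ of width $r_i$ from Lemma \ref{lem:center}. Let $\tilde x_i$ be a lift of $x_i$ closest to $\tilde p_i$. Let $t_i>0$ be the least number such that the elements with $d_g(\tilde x_i)\leq t_i$ generate $\Gamma_i$, and set
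\[
\rho_i:=\max\{r_i,t_i\}.
\]
Since $t_i\leq1/i+2d(x_i,p_i)$, we have $\rho_i\to0$. From now on we use the metrics $d/\rho_i$. Theorems \ref{thm:structure}(1) and \ref{thm:fy} and Proposition \ref{pro:components} give (a). Denote the limits by $Y_\infty$, $\Gamma_\infty$ and $H_\infty$.

By \eqref{eq:centered} and Lemma \ref{lem:cover}(2), the lifts of $b^i/\rho_i$ to $Y_i/H_i$ are asymptotically splitting. By Theorem \ref{thm:delta}(2), we have $Y_\infty/H_\infty=\R^k\times W$, and we may assume that the lifts converge to the projection onto $\R^k$. They are $\Gamma_i$-invariant, so the discrete group $G:=\Gamma_\infty/H_\infty$ preserves the slice $\{0\}\times W$. The action of $G$ is proper, because that of $\Gamma_\infty$ is.

The action on this slice is also cocompact. Indeed, if $w_i\in Y_i/H_i$ converge to $(0,w)$, then $b^i(w_i)/\rho_i\to0$. By \eqref{eq:width}, for large $i$ the image of $w_i$ in $X_i$ is within distance $1$ of $x_i$. Hence the $G$-orbit of $(0,w)$ comes within distance $1$ of the base point.

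By Corollary \ref{cor:cg}, $W=\R^m\times Z$ with $Z$ compact. The induced homomorphism $G\to\iso(\R^m)$ has finite kernel and discrete cocompact image. By Bieberbach's theorem, this image contains $\mathbb Z^m$ with finite index. Lift a basis of $\mathbb Z^m$ to $G$. By Lemma \ref{lem:powers}, suitable powers of the lifts commute, and they still generate a subgroup of finite index. Represent these powers by $a_1,\dots,a_m\in\Gamma_\infty$, and choose $a_{j,i}\to a_j$. Then (c) follows from parts (2) and (4) of Proposition \ref{pro:components}.

To finish (b), we must show that $W$ is not a point. Suppose it is. After passing to a subsequence, one of the following cases holds for all $i$.

\textbf{Case 1:} $\rho_i=r_i$. By the definition of width, there are $z_i\in X_i$ with $1/2\leq d(x_i,z_i)\leq1$ and $|b^i(z_i)|/\rho_i\leq d(x_i,z_i)/2$. Lift them to points of $Y_i/H_i$ at the same distance from the base point. A limit of the lifts is a point $v\in\R^k$ with $1/2\leq|v|\leq|v|/2$, which is absurd.

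\textbf{Case 2:} $\rho_i=t_i$. The group $G$ fixes the base point of $Y_\infty/H_\infty$. So for large $i$, each element of $T_i$ is the product of an element of $H_i$ and an element with $|g|\leq1/2$. By Proposition \ref{pro:components}(1), $H_i$ is also generated by elements with $|g|\leq1/2$. This contradicts the minimality of $t_i$.
\end{proof}

\section{Proof of Main Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:induction}]
We fix $n$ and use reverse induction on $k$. If $k>n$ and $\delta$ is small, then by Theorem \ref{thm:structure}(1) and (2) no space satisfies the hypotheses. So let $k\leq n$, and assume the theorem for all larger values of $k$.

Suppose it fails for $k$. Then there are spaces $(X_i,p_i)$ that satisfy the hypotheses with $\delta=1/i$, but not the conclusion with $M=i$. Their fundamental groups are non-trivial, so Theorem \ref{thm:rescaling} applies. We will prove the conclusion for large $i$, with $M$ independent of $i$.

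We drop the index $i$ from the notation, and say that a quantity is \textit{bounded} if it is bounded independently of $i$. In Steps 1--4 we use the metric $d/\rho$. Any fixed radius then corresponds, for large $i$, to a radius less than $1$ in the original metric. So the doubling constants still depend only on $N$.

\medskip
\noindent\textbf{Step 1:} We apply the induction hypothesis to $H$.

If $m\geq1$, put $k':=k+m$ and $y_0:=\tilde x$. If $m=0$, then $Z$ is not a point, so $\R^k\times Z$ has a $k'$-regular point for some $k'>k$. In that case, choose points $y_0\in Y$ at bounded distance from $\tilde x$ whose images in $Y/H$ converge to this regular point.

Let $\delta'$ and $M'$ be the constants of the theorem for $k'$. Fix an integer $C_0=C_0(N)$ such that $\mm(B_{3s})\leq C_0\mm(B_{2s})$ for concentric balls of the radii under consideration, and put $J:=C_0M'$.

Next, choose $R>0$, independent of $i$, so that $(R^{-1}(Y/H),y_0)$ is $\delta'$-close to $(\R^{k'},0)$ for large $i$. If $m=0$, any sufficiently small $R$ works. If $m\geq1$, any sufficiently large $R$ works, because $Z$ is compact, and we take $R\geq J^n$. Notice that $J$ does not depend on $R$.

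By Proposition \ref{pro:components}(1), for large $i$ the group $H$ is generated by elements with $d_h(y_0)\leq\delta'R$. The induction hypothesis now gives a subgroup $P\leq H$ of index at most $M'$, with a nilpotent basis $\{\gamma_1,\dots,\gamma_\ell\}$ such that $\ell\leq n-k'\leq n-k-m$. It also gives scales $\sigma_j\leq R$ with
\begin{equation}\label{eq:frequent}
\fint_{B_{2R}(y_0)}F^H_{Q_j,\sigma_j}\,d\mm\geq\frac1{M'}\qquad\text{for }1\leq j\leq\ell .
\end{equation}

\noindent\textbf{Step 2:} The subgroup
\[
\Sigma:=\{g\in\Gamma: gQ_jg^{-1}=Q_j\text{ for }1\leq j\leq\ell\}
\]
has bounded index in $\Gamma$.

By Lemma \ref{lem:basis}, $\Sigma$ contains $P$. If $m=0$, then $P$ already has bounded index, by Theorem \ref{thm:rescaling}(c). So assume $m\geq1$. We count the tuples
\[
(gQ_1g^{-1},\dots,gQ_\ell g^{-1})\quad\text{with }|g|\leq R .
\]
The first $j-1$ entries generate $gP_{j-1}g^{-1}$. Once they are fixed, the possible $j$-th entries are left cosets of this one subgroup. They are therefore pairwise disjoint subsets of the normal subgroup $H$, and their frequencies in $H$ at scale $\sigma_j$ add up to at most $1$ at every point.

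On the other hand, $gB_{2R}(\tilde x)\subset B_{3R}(\tilde x)$. By \eqref{eq:equivariance} and \eqref{eq:frequent}, each possible entry satisfies
\[
\int_{B_{3R}(\tilde x)}F^H_{gQ_jg^{-1},\sigma_j}\,d\mm\geq\int_{B_{2R}(\tilde x)}F^H_{Q_j,\sigma_j}\,d\mm\geq\frac{\mm(B_{3R}(\tilde x))}J .
\]
So there are at most $J$ choices for each entry, and at most $J^n$ tuples. In other words, the set $\{|g|\leq R\}$ meets at most $J^n$ left cosets of $\Sigma$. This set contains $T^{J^n}$, so $[\Gamma:\Sigma]\leq J^n$ by Lemma \ref{lem:index}.

\medskip
\noindent\textbf{Step 3:} We extend the nilpotent basis.

Let $B:=\langle H,a_1,\dots,a_m\rangle$ be the subgroup of Theorem \ref{thm:rescaling}(c), and let $q$ be a bound for $[\Gamma:\Sigma]$. The elements $a_j^{q!}$ lie in $B\cap\Sigma$, and $\Sigma$ normalizes $P$. The group $(B\cap\Sigma)/P$ has the normal subgroup $(H\cap\Sigma)/P$, of order at most $M'$, with abelian quotient. By Lemma \ref{lem:powers}, the elements
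\[
\gamma_{\ell+j}:=a_j^{\,e}\quad(1\leq j\leq m),\qquad\text{where }e:=q!\,M'!,
\]
commute modulo $P$.

Let $P^+:=\langle\gamma_1,\dots,\gamma_{\ell+m}\rangle$. The first $\ell$ layers are invariant under conjugation by $P^+$, because $P^+\leq\Sigma$. The remaining layers are invariant because $P^+/P$ is abelian. By Lemma \ref{lem:basis}, $\{\gamma_1,\dots,\gamma_{\ell+m}\}$ is a nilpotent basis of $P^+$, and its length is at most $n-k$. The index
\[
[\Gamma:P^+]=[\Gamma:B]\,[B:P^+H]\,[H:H\cap P^+]\leq[\Gamma:B]\,e^mM'
\]
is bounded, and so are the numbers $|\gamma_{\ell+j}|$.

\medskip
\noindent\textbf{Step 4:} There are $\Lambda\geq1$ and $c>0$, independent of $i$, and scales $\sigma_j\leq\Lambda$, such that
\begin{equation}\label{eq:small-scale}
\fint_{B_\Lambda(\tilde x)}F^\Gamma_{Q_j,\sigma_j}\,d\mm\geq c\qquad\text{for }1\leq j\leq\ell+m .
\end{equation}

Choose $\Lambda\geq\max\{1,R\}$ so that $B_{2R}(y_0)\subset B_\Lambda(\tilde x)$, and so that $d_{\gamma_j}\leq\Lambda/2$ on $B_1(\tilde x)$ for all $j>\ell$. For $j\leq\ell$, keep the scales $\sigma_j$ of Step 1. For $j>\ell$, put $\sigma_j:=\Lambda$.

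Let $y\in B_\Lambda(\tilde x)$ and $\sigma\leq\Lambda$. The elements counted by $\nu_\Gamma(y,\sigma)$ satisfy $|g|\leq3\Lambda$. By Proposition \ref{pro:components}(3), they lie in a bounded number of left cosets of $P$. If $g$ and $g'$ are two of them in the same coset, then $g^{-1}g'$ is counted by $\nu_P(y,2\sigma)$. By Lemma \ref{lem:cover}(1), there is thus a constant $C_1$, independent of $i$, with
\[
\nu_\Gamma(y,\sigma)\leq C_1\,\nu_P(y,\sigma/2).
\]
For $j\leq\ell$, since $P\leq H$, this gives $F^\Gamma_{Q_j,\sigma_j}\geq C_1^{-1}F^H_{Q_j,\sigma_j}$ on $B_\Lambda(\tilde x)$. For $j>\ell$, the layer $Q_j$ contains $\gamma_jP$. So for $y\in B_1(\tilde x)$ we have $\nu_{Q_j}(y,\Lambda)\geq\nu_P(y,\Lambda/2)$, and hence $F^\Gamma_{Q_j,\Lambda}(y)\geq C_1^{-1}$. Now \eqref{eq:small-scale} follows from \eqref{eq:frequent} and Bishop--Gromov.

\medskip
\noindent\textbf{Step 5:} We return to the original metric.

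Fix $j$, put $\sigma:=\sigma_j\rho$, and let $S$ be the union of the conjugates of $Q_j$ in $\Gamma$. Apply Theorem \ref{thm:estimate} with $s=\Lambda\rho$, which tends to $0$. Since $\eta\to0$ and $S\supset Q_j$, \eqref{eq:small-scale} gives, for large $i$,
\[
\fint_{B_1(\tilde x)}F^\Gamma_{S,4\sigma}\,d\mm\geq\frac cC .
\]
Let $q'$ be a bound for $[\Gamma:P^+]$. By Lemma \ref{lem:index}, each left coset of $P^+$ has a representative in $T^{q'}$. Hence $S$ is the union of at most $q'$ sets $gQ_jg^{-1}$ with $d_g(\tilde x)\leq q'\rho$. For large $i$, each such $g$ satisfies $g^{-1}B_1(\tilde x)\subset B_2(\tilde p)$. By \eqref{eq:equivariance},
\[
q'\int_{B_2(\tilde p)}F^\Gamma_{Q_j,4\sigma}\,d\mm\geq\int_{B_1(\tilde x)}F^\Gamma_{S,4\sigma}\,d\mm\geq\frac cC\,\mm(B_2(\tilde p)).
\]
Finally, $4\sigma\leq1$ for large $i$. So $P^+$ satisfies the conclusion of the theorem with $M$ independent of $i$, which is the desired contradiction.
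\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:margulis}]
After re-scaling and increasing $N$, we may assume that $K=-1$ and $N>1$. Since $n\leq N$, we may also fix $n$. If the theorem fails, then for each $i$ there is a counterexample $(X_i,p_i)$ with $\varepsilon=1/i$ and $C=i$. Let $(Y_i,\tilde p_i)$ be its universal cover, and let $\Gamma_i$ be the group generated by
\[
U_i:=\{g\in\pi_1(X_i): d_g(\tilde p_i)\leq3/i\}.
\]
A loop at $p_i$ in $B_{1/i}(p_i)$ lifts to a path that stays within distance $1/i$ of the orbit of $\tilde p_i$. Subdividing this path into arcs of diameter less than $1/i$ shows that the class of the loop lies in $\Gamma_i$. By Lemma \ref{lem:basis}, it is therefore enough to find, along a subsequence, subgroups of $\Gamma_i$ of bounded index with nilpotent bases of length at most $n$.

Pass to an equivariantly convergent subsequence, and let $H_i\triangleleft\Gamma_i$ be given by Proposition \ref{pro:components}, with $y_i=\tilde p_i$. By part (3) of that proposition, there is $q$ such that, for large $i$, the set $\{g\in\Gamma_i:d_g(\tilde p_i)\leq1\}$ meets at most $q$ cosets of $H_i$. This set contains $U_i^q$ when $i\geq3q$, so $[\Gamma_i:H_i]\leq q$ by Lemma \ref{lem:index}.

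The spaces $Y_i/H_i$ converge to an $\rcd(-1,N)$ space, which has a $k$-regular point $z$ for some $k\geq0$. Choose $z_i\in Y_i$, at bounded distance from $\tilde p_i$, whose images converge to $z$. Let $\delta$ and $M$ be given by Theorem \ref{thm:induction} for $n$ and $k$. Fix $R>0$ so small that $R^2\leq\delta$, and that $(R^{-1}(Y_i/H_i),z_i)$ is $\delta$-close to $(\R^k,0)$ for large $i$.

By Proposition \ref{pro:components}(1), for large $i$ the group $H_i$ is generated by elements with $d_h(z_i)\leq\delta R$. Theorem \ref{thm:induction} then gives a subgroup of $H_i$ of index at most $M$ with a nilpotent basis of length at most $n$. Its index in $\Gamma_i$ is at most $qM$, which completes the proof.
\end{proof}

\begin{thebibliography}{DSZZ25}

\bibitem[A72]{A72} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. \textbf{95} (1972), 417--491.

\bibitem[ABS19]{ABS19} G. Antonelli, E. Bru\`e and D. Semola, \emph{Volume bounds for the quantitative singular strata of non collapsed RCD metric measure spaces}, Anal. Geom. Metr. Spaces \textbf{7} (2019), 158--178.

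\bibitem[BS10]{BS10} K. Bacher and K.-T. Sturm, \emph{Localization and tensorization properties of the curvature-dimension condition for metric measure spaces}, J. Funct. Anal. \textbf{259} (2010), 28--56.

\bibitem[BGT12]{BGT12} E. Breuillard, B. Green and T. Tao, \emph{The structure of approximate groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 115--221.

\bibitem[BPS23]{BPS23} E. Bru\`e, E. Pasqualetto and D. Semola, \emph{Rectifiability of the reduced boundary for sets of finite perimeter over RCD(K,N) spaces}, J. Eur. Math. Soc. \textbf{25} (2023), 413--465. Numbering as in arXiv:1909.00381.

\bibitem[BS20]{BS20} E. Bru\`e and D. Semola, \emph{Constancy of the dimension for RCD(K,N) spaces via regularity of Lagrangian flows}, Comm. Pure Appl. Math. \textbf{73} (2020), 1141--1204.

\bibitem[CM21]{CM21} F. Cavalletti and E. Milman, \emph{The globalization theorem for the curvature-dimension condition}, Invent. Math. \textbf{226} (2021), 1--137.

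\bibitem[CG71]{CG71} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. \textbf{6} (1971), 119--128.

\bibitem[CMS26]{CMS26} A. Cucinotta, M. Magnabosco and D. Semola, \emph{New topological restrictions for spaces with nonnegative Ricci curvature}, arXiv:2601.14231 (2026).

\bibitem[D25]{D25} Q. Deng, \emph{H\"older continuity of tangent cones in RCD(K,N) spaces and applications to non-branching}, Geom. Topol. \textbf{29} (2025). Numbering as in arXiv:2009.07956.

\bibitem[DSZZ25]{DSZZ25} Q. Deng, J. Santos-Rodr\'iguez, S. Zamora and X. Zhao, \emph{Margulis lemma on RCD(K,N) spaces}, Anal. PDE \textbf{18} (2025), 2481--2536.

\bibitem[DL89]{DL89} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem[FY92]{FY92} K. Fukaya and T. Yamaguchi, \emph{The fundamental groups of almost nonnegatively curved manifolds}, Ann. of Math. \textbf{136} (1992), 253--333.

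\bibitem[G14]{G14} N. Gigli, \emph{An overview of the proof of the splitting theorem in spaces with non-negative Ricci curvature}, Anal. Geom. Metr. Spaces \textbf{2} (2014), 169--213.

\bibitem[G18]{G18} N. Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. \textbf{251} (2018), no. 1196.

\bibitem[GMS15]{GMS15} N. Gigli, A. Mondino and G. Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. \textbf{111} (2015), 1071--1129.

\bibitem[GRS16]{GRS16} N. Gigli, T. Rajala and K.-T. Sturm, \emph{Optimal maps and exponentiation on finite-dimensional spaces with Ricci curvature bounded from below}, J. Geom. Anal. \textbf{26} (2016), 2914--2929.

\bibitem[GT21]{GT21} N. Gigli and L. Tamanini, \emph{Second order differentiation formula on $\rcd(K,N)$ spaces}, J. Eur. Math. Soc. \textbf{23} (2021), 1727--1795. Numbering as in arXiv:1802.02463.

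\bibitem[GS19]{GS19} L. Guijarro and J. Santos-Rodr\'iguez, \emph{On the isometry group of $\rcd(K,N)$-spaces}, Manuscripta Math. \textbf{158} (2019), 441--461.

\bibitem[KPT10]{KPT10} V. Kapovitch, A. Petrunin and W. Tuschmann, \emph{Nilpotency, almost nonnegative curvature, and the gradient flow on Alexandrov spaces}, Ann. of Math. \textbf{171} (2010), 343--373.

\bibitem[KW11]{KW11} V. Kapovitch and B. Wilking, \emph{Structure of fundamental groups of manifolds with Ricci curvature bounded below}, arXiv:1105.5955 (2011).

\bibitem[K19]{K19} Y. Kitabeppu, \emph{A sufficient condition to a regular set being of positive measure on RCD spaces}, Potential Anal. \textbf{51} (2019), 179--196.

\bibitem[L24]{L24} Z. Li, \emph{The globalization theorem for CD(K,N) on locally finite spaces}, Ann. Mat. Pura Appl. \textbf{203} (2024), 49--70.

\bibitem[MN19]{MN19} A. Mondino and A. Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. \textbf{21} (2019), 1809--1854.

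\bibitem[MW19]{MW19} A. Mondino and G. Wei, \emph{On the universal cover and the fundamental group of an $\rcd(K,N)$-space}, J. Reine Angew. Math. \textbf{753} (2019), 211--237.

\bibitem[R12]{R12} T. Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. Partial Differential Equations \textbf{44} (2012), 477--494.

\bibitem[S18]{S18} G. Sosa, \emph{The isometry group of an $\rcd$ space is Lie}, Potential Anal. \textbf{49} (2018), 267--286.

\bibitem[W24]{W24} J. Wang, \emph{$\rcd(K,N)$ spaces are semi-locally simply connected}, J. Reine Angew. Math. \textbf{806} (2024), 1--7.

\end{thebibliography}
\end{document}
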